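\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ec}{\preceq_{\exists}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Frac}{Frac}

\title[Large fields and generalised power series]{\rm\large Existential closedness of large fields in generalised power series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
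\begin{abstract}
Let $K$ be a large field of characteristic $p>0$ and of finite degree of imperfection, for example $\mathbb{F}_{q}((z))$.
We prove that $K$ is existentially closed in the generalised power series field $K((\Gamma))$, for every ordered abelian group $\Gamma$.
For perfect $K$ this is a theorem of Kuhlmann, who asked whether perfectness can be dropped.
For imperfect $K$ it was known in general only on the assumption of local uniformization.
Our method is to control the defect by torsors under wound unipotent groups, and to trivialize these torsors by perturbing embeddings of valued fields.
\end{abstract}
\maketitle

Following Pop \cite{Pop}, we call a field $K$ {\bf large} if on each smooth $K$-curve the set of rational points is empty or infinite.
Equivalently, $K$ is existentially closed in the Laurent series field $K((z))$.
This characterization allows existential statements to be moved between a large field and a henselian one.
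It is how Anscombe \cite{A} proves that a subfield generated by an infinite existentially definable subset of $K$ contains all $p^{n}$-th powers, for some $n$.
One would like to know how much bigger the henselian field may be.

For an ordered abelian group $\Gamma$, the {\bf generalised power series field} $K((\Gamma))$ consists of the series $\sum_{\gamma\in\Gamma}a_{\gamma}s^{\gamma}$ with coefficients in $K$ and well-ordered support.
Our main result, whose proof is completed in Section~\ref{section:proof}, is as follows.

\begin{theorem}\label{thm:main}
Let $K$ be a large field of characteristic $p>0$ and of finite degree of imperfection, and let $\Gamma$ be any ordered abelian group.
Then
$$K\ec K((\Gamma)).$$
The same holds if the multiplication of $K((\Gamma))$ is twisted by a symmetric factor set.
\end{theorem}

The problem goes back to the following theorem of Kuhlmann.

\begin{theorem}[{\cite[Theorem 17]{K04}}]\label{thm:Kuhlmann}
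For a perfect field $K$ the following are equivalent:
\begin{enumerate}
\item $K$ is large;
\item $K$ is existentially closed in every field $K((\Gamma))$;
\item $K$ is existentially closed in every extension which admits a $K$-rational place.
\end{enumerate}
\end{theorem}

Kuhlmann asked whether these conditions are equivalent for imperfect $K$, and showed that they are if local uniformization holds.
The implication $(1)\Rightarrow(3)$ is the hypothesis (R4) of \cite{ADF}, on which the decidability of the existential theory of $\mathbb{F}_{q}((z))$ with the parameter $z$ presently rests.
For imperfect $K$ it is known for discrete and Abhyankar places \cite{K04}, in transcendence degree at most three by \cite{CP}, and for pseudo-algebraically closed $K$; see \cite[Section 2]{ADF}.
Knaf and Kuhlmann \cite{KK} prove it for function fields after a finite purely inseparable extension of $K$.

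Theorem~\ref{thm:main} gives $(1)\Leftrightarrow(2)$ for all fields of finite degree of imperfection.
It places no restriction on the transcendence degree, the value group or the defect, and it does not extend the constants.
We do not prove $(3)$, since a field with a rational place need not embed in a power series field.
Nor do we treat infinite degree of imperfection.
The theorem has the following consequences for fields which need not be large.

\begin{corollary}\label{cor:main}
Let $k$ be a field of characteristic $p>0$ and of finite degree of imperfection.
\begin{enumerate}
\item[(a)] Every finitely generated subextension of $k((\Gamma))/k$ embeds over $k$ in $k((z))$.
\item[(b)] If $\Gamma$ has a least positive element, with monomial $z$, then $k((z))\ec k((\Gamma))$.
In particular $\mathbb{F}_{q}((z))\ec\mathbb{F}_{q}((\Gamma))$ for every $\mathbb{Z}$-group $\Gamma$.
\end{enumerate}
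\end{corollary}

Theorem~\ref{thm:Kuhlmann} rests on the model theory of tame fields, which is not available when the residue field is imperfect.
We instead embed larger and larger subfields of $K((\RR))$ in valued fields in which $K$ is existentially closed.
These target fields are introduced in Section~\ref{section:good}, and Section~\ref{section:wound} collects what we need about wound unipotent groups.
In Section~\ref{section:realizable} we show that torsors under such groups are the only obstruction to amalgamation, and we call a subfield `{\em realizable}' if it has an embedding for which the obstruction vanishes.
Section~\ref{section:framed} is the heart of the paper: there we remove the obstruction by perturbing the embedding.
In Section~\ref{section:truncation} an induction along truncations settles the case $\Gamma=\RR$, from which the general case follows in Section~\ref{section:proof}.

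\subsection*{Notation}

Until Section~\ref{section:proof}, $K$ is as in Theorem~\ref{thm:main}, and $t$ is a fixed finite $p$-base of $K$.
For a power $q$ of $p$, we write $F^{(q)}$ for the set of $q$-th powers in $F$.
The monomials $t^{I}$ with all exponents less than $q$, in short $I<q$, are a basis of $K$ over $K^{(q)}$.

Absolute values are non-archimedean and trivial on $K$, and an {\bf embedding} of fields with absolute values is an isometric $K$-embedding.
We write $F^{\circ}$ for the valuation ring, and a tilde for residue fields and reductions.
The norm of a tuple or matrix is the maximum of the norms of its entries, and {\bf integral} means of norm at most $1$.
The Gauss norm of radius $\rho$ is $|\sum a_{n}\sigma^{n}|_{\rho}=\sup|a_{n}|\rho^{n}$; if no radius is mentioned then $\rho=1$.
Finally $\KK:=K((\RR))$, with $|s^{\gamma}|=2^{-\gamma}$.

\section{Good fields}
\label{section:good}

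\begin{definition}
A {\bf normed field} is an extension $F$ of $K$ with an absolute value such that $\wt{F}/K$ is separable, or equivalently such that
\begin{equation}\label{eq:orth}
\Big|\sum_{I<p}t^{I}a_{I}^{p}\Big|=\max_{I}|a_{I}|^{p}\qquad\text{for all }a_{I}\in F.
\end{equation}
It is {\bf good} if moreover $F=KF^{(p)}$.
It is {\bf full} if it is good, spherically complete, and $|F^{\times}|=\RR_{>0}$.
\end{definition}

For example, $\KK$ is full.
If $E$ is good then $t$ is a $p$-base of $\wt{E}$, so $\wt{F}/\wt{E}$ is separable for every normed $F\supseteq E$.
Completions, strict henselizations and Gauss extensions of normed fields are normed.
A normed separable algebraic extension of a good field $E$ is good.
So is a maximal immediate extension $F$ of $E$, because $KF^{(p)}$ is a spherically complete field between $E$ and $F$.

The {\bf limit} of a family of normed fields $F_{i}$, along a countably incomplete ultrafilter, is the ring of bounded families modulo the null families.
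It is a rank one subquotient of the ultraproduct, as in \cite{AK}.
It is normed and spherically complete, and it is good if the $F_{i}$ are good.
If the $F_{i}$ have dense value groups then its value group is $\RR_{>0}$.
Its residue field carries the {\bf fine valuation}, whose valuation ring is the image of $\prod F_{i}^{\circ}$ and whose residue field is the ultraproduct of the $\wt{F}_{i}$.

\begin{definition}
Let $\cC$ be the class of full fields $M$ such that $\wt{M}$ is large and $K\ec M$.
\end{definition}

\begin{lemma}\label{lem:C}
The class $\cC$ is closed under limits, and $K(s^{\RR})$ embeds in a member of $\cC$.
\end{lemma}
\begin{proof}
Let $M$ be a limit of henselian good fields $F_{i}$ with dense value groups and with $K\ec F_{i}$.
Then $M$ is full, and $\wt{M}$ is large because its fine valuation is henselian and nontrivial.
As $M/K$ is separable, to prove $K\ec M$ it suffices to consider a tuple $a$ from $M$ and polynomials $P,Q$ over $K$ with $P(a)=0$, $\partial_{1}P(a)\neq0$ and $Q(a)\neq0$.
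Hensel's Lemma, applied to representatives of $a$, solves this system in some $F_{i}$.
So it is solvable in $K$, and $M\in\cC$.

It remains to see that $K$ is existentially closed in the henselization of $K(s^{\RR})$.
Given a solution there of such a system, approximate it by a tuple from $K[s^{\Delta}]$, with $\Delta\leq\RR$ finitely generated, so closely that Hensel's Lemma applies.
The strict inequalities which express this persist when we apply to the exponents a homomorphism $\Delta\to\mathbb{Q}$ close to the inclusion.
Thus the system is solvable in some $K((s^{1/n}))$, and so in $K$.
\end{proof}

Let $E$ be good and let $F_{1},F_{2}\supseteq E$ be complete normed fields.
We write $F_{1}\otimes_{E}F_{2}$ for the tensor product over the {\em completion} of $E$, with the tensor norm $\|\cdot\|$.
For $0<\alpha<1$, each finite-dimensional subspace of $F_{1}$ has an $\alpha$-orthogonal basis $(b_{i})$, and then $\|\sum b_{i}\otimes c_{i}\|\geq\alpha\max|b_{i}||c_{i}|$; see \cite{vR}.
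When $F_{1}=F_{2}$ we write $a_{1}=a\otimes1$ and $a_{2}=1\otimes a$, and we have
\begin{equation}\label{eq:dist}
\|a_{2}-a_{1}\|=\dist(a,E).
\end{equation}
An {\bf amalgam} is a complete normed field together with embeddings of $F_{1}$ and $F_{2}$ which agree on $E$.

\begin{lemma}\label{lem:amalgam}
The norm of $A=F_{1}\otimes_{E}F_{2}$ satisfies \eqref{eq:orth}.
For each $a\in A$ there is an amalgam in which $|a|=\|a\|$.
\end{lemma}
\begin{proof}
We may assume that $E$ is complete.
If $(b_{i})$ is $\alpha$-orthogonal over $E$ then $(b_{i}^{p})$ is $\alpha^{p}$-orthogonal.
Indeed, writing $e_{i}=\sum_{I}t^{I}e_{iI}^{p}$ in $E$, we have $|\sum e_{i}b_{i}^{p}|=\max_{I}|\sum_{i}e_{iI}b_{i}|^{p}$.
For $a_{I}=\sum_{i}b_{i}\otimes c_{iI}$ we have $\sum t^{I}a_{I}^{p}=\sum_{i}b_{i}^{p}\otimes\sum_{I}t^{I}c_{iI}^{p}$, which has norm at least $\alpha^{p}\max\|a_{I}\|^{p}$.
This proves \eqref{eq:orth}.

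For the second claim we follow \cite[Theorem 1.2.1]{Ber}, and we may assume $a\neq0$.
A ring seminorm $\nu$ which satisfies \eqref{eq:orth} is power-multiplicative.
If $\nu(c)\neq0$, then $\nu_{c}(b):=\lim\nu(bc^{n})/\nu(c)^{n}$ is a ring seminorm which satisfies \eqref{eq:orth}, with $\nu_{c}\leq\nu$ and $\nu_{c}(cb)=\nu(c)\nu_{c}(b)$.
Consider the ring seminorms $\nu\leq\|\cdot\|$ which satisfy \eqref{eq:orth}, $\nu(1)=1$, and $\nu(ab)=\|a\|\nu(b)$ for all $b$.
One such is $\|\cdot\|_{a}$, and by Zorn's Lemma there is a minimal one.
It equals each of its $\nu_{c}$, so it is multiplicative.
The completion of $\Frac(A/\ker\nu)$ is the required amalgam.
\end{proof}

\section{Wound groups}
\label{section:wound}

A smooth unipotent group over an infinite field $k$ of characteristic $p$ is {\bf wound} if it has no subgroup isomorphic to $\Ga$.
We do not require it to be connected.
The {\bf principal part} of an additive polynomial $\Phi(y_{1},\ldots,y_{n})$ is the sum $\Phi_{0}=\sum c_{i}y_{i}^{q_{i}}$ of its leading terms in each variable.
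We call $\Phi_{0}$ {\bf anisotropic} if it has no nontrivial zero.
This property persists over separable extensions.
Indeed, a zero specializes to one over $k^{\mathrm{sep}}$; expanding each $y_{i}$ in a basis of $k$ over $k^{(q/q_{i})}$, where $q=\max q_{i}$, makes all the exponents equal to $q$; and $k$ is linearly disjoint from $(k^{\mathrm{sep}})^{(q)}$ over $k^{(q)}$.

\begin{fact}[{Tits; see \cite[Appendix B]{CGP}}]\label{fact:Tits}
Let $H$ be a smooth unipotent group over $k$.
\begin{enumerate}
\item[(a)] If $H$ is wound then it remains so over separable extensions, and each morphism $\Aff^{1}\to H$ is constant.
\item[(b)] If $H$ is wound then it has a subnormal series of smooth subgroups in which each quotient is the kernel of a separable additive polynomial $\Ga^{n}\to\Ga$ with anisotropic principal part.
\item[(c)] $H$ has a split normal subgroup $H_{s}$ such that $H/H_{s}$ is wound.
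Torsors under $H_{s}$ over fields are trivial.
\end{enumerate}
\end{fact}

In (b), the component group contributes polynomials in one variable.

We describe torsors as follows.
Embed a smooth unipotent $K$-group $H$ in a group $U$ of upper unitriangular matrices.
Let $X=H\backslash U$, with base point $x_{0}$ and with $U$ acting on the right.
By \cite[Theorem 5]{Ros} we may identify $X$ with an affine space over $K$.
Each point $f$ of $X$, over any $K$-algebra, gives the right $H$-torsor
$$Z_{f}:=\{u\in U\mid fu=x_{0}\}.$$
Every $H$-torsor over a field has this form, because $U$ is split.
For $c\in U$ we have $Z_{fc}\cong Z_{f}$.
A {\bf wound torsor} is a torsor under a wound group which is defined over $K$.

\begin{lemma}\label{lem:bounded}\
\begin{enumerate}
\item[(a)] Let $H$ be wound over $k$.
Let $O\supseteq k$ be a valuation ring, of any rank, whose residue field is separable over $k$.
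Then $H(\Frac O)=H(O)$.
\item[(b)] Let $H$ be wound over $K$.
There is a constant $C$ such that $|u|\leq\max(1,|x|,|xu|)^{C}$, for all normed fields $F$ and all $x\in X(F)$, $u\in U(F)$.
In particular, $u$ is integral if $x$ and $xu$ are.
\item[(c)] Let $F$ be a henselian normed field and let $T$ be a torsor over $F^{\circ}$ under a smooth unipotent $K$-group $H$.
Then $T(F)\neq\emptyset$ if and only if $T(\wt{F})\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $O$ is strictly henselian.
Then $O$-points lift along smooth surjections, so we may assume $H=\ker\Phi$ as in Fact~\ref{fact:Tits}(b).
Let $y\neq0$.
Among the indices for which $|y_{i}|^{q_{i}}$ is maximal, choose one with $q_{i}$ maximal.
Dividing by $y_{i}^{q_{i}}$ and using anisotropy over the residue field, we find $|\Phi_{0}(y)|=\max|y_{i}|^{q_{i}}$.
If this exceeds $1$ then it equals $|\Phi(y)|$, so $y\notin H$.

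(b) First let $x$ and $xu$ be integral.
Over the strict henselization, $x=x_{0}a$ and $xu=x_{0}b$ with $a,b$ integral.
Then $aub^{-1}\in H$ is integral by (a), and so is $u$.
If no $C$ existed, we could rescale a sequence of counterexamples so that $|u|=2$, and the limit would contradict the case just treated.

(c) One direction is Hensel's Lemma.
An $F$-point of $T/H_{s}$ is integral, by (a) over the strict henselization.
Its reduction lifts to $T(\wt{F})$ by Fact~\ref{fact:Tits}(c).
\end{proof}

For the rest of this section $H$ is wound over $K$.

\subsection{Descent and good reduction}

We say that $g\in U(F)$ is {\bf approximable} from a subfield $E$ if $\inf_{c\in U(E)}|c^{-1}g|=1$.

\begin{lemma}\label{lem:descent}
Let $E$ be a good subfield of a complete normed field $F$.
Let $f\in X(E[[\sigma]])$ converge on the closed disc of radius $\rho$, and let $\eta\in U(F[\sigma])$ satisfy $|f\eta|_{\rho}\leq1$.
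Then $\|\eta_{1}^{-1}\eta_{2}\|_{\rho}\leq1$ over $F\otimes_{E}F$, and
$$\inf_{c\in U(E[\sigma])}|c^{-1}\eta|_{\rho}=1.$$
The infimum is attained if $E$ is spherically complete.
In particular, if $f\in X(E)$ then each $g\in Z_{f}(F)$ is approximable from $E$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bounded}(b), $\gamma=\eta_{1}^{-1}\eta_{2}$ has norm at most $1$ in each amalgam of $F$ with itself over $E$.
The first claim now follows from Lemma~\ref{lem:amalgam}.

Suppose that the entries of $\eta$ on the first $j-1$ superdiagonals have norm at most $1+\varepsilon$, and let $a$ be an entry on the $j$-th.
From $\eta_{2}=\eta_{1}\gamma$ we get $\|a_{2}-a_{1}\|_{\rho}\leq1+\varepsilon$.
By \eqref{eq:dist}, $a$ lies within $1+2\varepsilon$ of $E[\sigma]$.
Multiplying $\eta$ on the left by an element of $U(E[\sigma])$, which does not change $\gamma$, we can therefore bound the first $j$ superdiagonals by $1+2\varepsilon$.
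We conclude by induction on $j$.
If $E$ is spherically complete then distances to $E$ are attained, and we may take $\varepsilon=0$.
\end{proof}

Let $M$ be full.
By a {\bf smooth $M^{\circ}$-algebra} we mean the ring $R$ of a smooth affine formal scheme over $M^{\circ}$.
It is the unit ball for the supremum norm on $R_{M}=R\otimes M$, and this norm is multiplicative if $\wt{R}$ is a domain; see \cite[Chapter 6]{BGR}.
Locally $R$ is \'etale over some $M^{\circ}\langle w\rangle$, and then the monomials $t^{I}w^{J}$, for $I,J<q$, are an orthonormal basis of $R$ over $R^{(q)}$.

The next proposition is an analogue for wound torsors of the Generalized Stability Theorem \cite{K10}.
The contraction of degrees in its proof is familiar from the theory of Cartier operators, as in \cite{And}.

\begin{proposition}\label{prp:reduction}
Let $R$ be a smooth $M^{\circ}$-algebra with $\wt{R}$ a domain, and let $f\in X(R_{M})$.
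Suppose that $f\eta$ is integral for some $\eta\in U(\Omega)$, where $\Omega$ is a valued extension of $\Frac R$ with $\wt{\Omega}$ separable over $\Frac\wt{R}$.
Then $fc\in X(R)$ for some $c\in U(R_{M})$.
\end{proposition}
\begin{proof}
After passing to the strict henselization, $Z_{f}$ has a point in $\Omega$.
We claim that any $H$-torsor $Z$ over $R_{M}$ which has a point in such a field $\Omega$ has a point in $R'_{M}$, for some smooth faithfully flat $R\to R'$.

First let $H=\ker\Phi$, so that $Z$ is given by $\Phi(y)=a$ with $a\in R_{M}$.
It suffices to show that $a\in\Phi(R_{M}^{n})+R$, since for $b\in R$ the algebra $R\langle y\rangle/(\Phi(y)-b)$ is smooth and faithfully flat over $R$.
Working locally, we assume that $R$ is the completion of an \'etale $M^{\circ}[w]$-algebra $R_{0}$.
Choose $a_{0}\in R_{0}\otimes M$ with $a-a_{0}\in R$.

Let $q=\max q_{i}$.
The map $\Phi_{0}:R^{n}\to R$ is linear if $b\in R$ acts by $b^{q/q_{i}}$ on the $i$-th factor and by $b^{q}$ on the target.
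In the bases of monomials $t^{I}w^{J}$ its matrix has entries in $K$, and this matrix is injective because $\Phi_{0}$ is anisotropic over $K(w)$.
A left inverse over $K$ gives an additive map $\Lambda:R_{M}\to R_{M}^{n}$, preserving $R$ and $R_{0}$, with
$$\Lambda\Phi_{0}=\mathrm{id}\qquad\text{and}\qquad\Lambda_{i}(b^{q}x)=b^{q/q_{i}}\Lambda_{i}(x).$$
Put $S=(\Phi-\Phi_{0})\Lambda$.
Then $|Sx|\leq\max(1,|x|^{1/p})$.
Filter $R_{0}\otimes M$ by the degree in a finite set of generators.
Each monomial is a $q$-th power times one of finitely many monomials, and $M=\sum t^{I}M^{(q)}$.
Hence $\deg Sx\leq(\deg x)/p+\mathrm{const}$.
Therefore $a_{0}$ lies in a finite-dimensional $M$-subspace $V$ which is stable under $S$.

Define $b_{0}=a_{0}$ and $b_{k+1}=a_{0}-Sb_{k}$.
Then $|b_{k+1}-b_{k}|\leq r_{k}:=\max(1,|a_{0}|)^{1/p^{k}}$.
As $V$ is spherically complete, there is $b\in V$ with $|b-b_{k}|\leq r_{k}$ for all $k$, whence $|a_{0}-b-Sb|\leq1$.
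Thus $a-\Phi(\Lambda b)$ is congruent modulo $R$ to $a':=b-\Phi_{0}\Lambda b$, and $\Lambda a'=0$.

Suppose that $|a'|>1$, and choose $m\in M$ with $|m|^{q}=|a'|$.
Since $a-\Phi(\Lambda b)\in\Phi(\Omega^{n})$, the proof of Lemma~\ref{lem:bounded}(a) shows that the residue $\alpha$ of $a'/m^{q}$ lies in $\Phi_{0}(\wt{\Omega}^{n})$.
So the form $\Phi_{0}(y)-\alpha y_{0}^{q}$ is isotropic over $\wt{\Omega}$, and hence over $\Frac\wt{R}$.
It follows that $\alpha=\Phi_{0}(y)$ with $y$ from $\Frac\wt{R}$.
Applying the reduction of $\Lambda$, which extends to $\Frac\wt{R}$, we get $y=0$.
This contradicts $\alpha\neq0$, so $a'\in R$, as required.

In general we use induction on the length of the series in Fact~\ref{fact:Tits}(b).
Let $H/H_{1}$ be its first quotient.
By the case just treated, $Z$ reduces to an $H_{1}$-torsor $Z_{1}$ over some $R'_{M}$.
For each connected component $R''$ of $R'$, a generic point of $\wt{\Omega}\otimes_{\wt{R}}\wt{R}''$ gives a common valued extension $\Omega''$ of $\Omega$ and $\Frac R''$, whose residue field is separable over $\Frac\wt{R}''$.
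We take $\Omega''$ strictly henselian.
By Lemma~\ref{lem:bounded}(a), $H(\Omega'')\to(H/H_{1})(\Omega'')$ is onto, so $Z_{1}(\Omega'')\neq\emptyset$.
The inductive hypothesis applies to $Z_{1}$, and the claim follows.

Now let $g\in Z_{f}(R'_{M})$.
By Lemma~\ref{lem:bounded}(a), $g_{1}^{-1}g_{2}$ is integral on each component of $R'\widehat{\otimes}_{R}R'$.
By faithfully flat descent for the module $R_{M}/R$, each $a\in R'_{M}$ with $a_{2}-a_{1}$ integral lies in $R_{M}+R'$.
The elimination in the proof of Lemma~\ref{lem:descent} therefore gives $c\in U(R_{M})$ with $c^{-1}g$ integral.
Then $fc=x_{0}g^{-1}c$ is integral.
\end{proof}

Let $f\in X(M[[\sigma]])$ converge on the closed disc of radius $\rho$.
We say that $f$ has {\bf good reduction at radius $\rho$} if $|f\eta|_{\rho}\leq1$ for some $\eta\in U(M[\sigma])$.

\begin{corollary}\label{cor:closed}
If $f$ has good reduction at each radius less than $\rho$, then it has good reduction at radius $\rho$.
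\end{corollary}
\begin{proof}
We may assume $\rho=1$.
Choose $\rho_{n}$ increasing to $1$, and witnesses $\eta_{n}$.
Let $\Omega$ be the limit of the completions of $M(\sigma)$ for the norms $|\cdot|_{\rho_{n}}$.
It contains $M\langle\sigma\rangle$ isometrically.
The $\eta_{n}$ are bounded by Lemma~\ref{lem:bounded}(b), so they define $\eta\in U(\Omega)$ with $f\eta$ integral.
At each radius the monomials $t^{I}\sigma^{j}$, for $I,j<p$, are orthogonal over the $p$-th powers.
Hence $(t,\sigma)$ is $p$-independent in $\wt{\Omega}$, and $\wt{\Omega}/\wt{M}(\sigma)$ is separable.
Apply Proposition~\ref{prp:reduction} to $R=M^{\circ}\langle\sigma\rangle$, and approximate $c$ by polynomials.
\end{proof}

\subsection{A chain condition}

The reduction of degrees in the next proof is that of \cite[Lemma B.1.7]{CGP}; compare \cite{DK}.

\begin{lemma}\label{lem:ACC}
Every ascending chain $(H_{k})$ of normal subgroup schemes of $H$, such that each $H/H_{k}$ is wound, is eventually constant.
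\end{lemma}
\begin{proof}
The dimensions stabilize, so after passing to a quotient we may assume that each $H_{k}$ is finite.
Let $U_{j}\leq U$ be defined by the vanishing of the first $j-1$ superdiagonals.
If the lemma fails, choose $j$ maximal such that $H_{k}\cap U_{j}$ does not stabilize.
We may assume that $N=H_{k}\cap U_{j+1}$ is independent of $k$.
The groups $N_{k}=(H_{k}\cap U_{j})/N$ have unbounded order and are central in $H/N$.
They embed in the vector group $U_{j}/U_{j+1}$, so they are killed by Verschiebung.
The same then holds for the schematic closure $G\leq H/N$ of their union.
By \cite[IV, \S3, no.~6]{DG}, $G$ is the kernel of a homomorphism $\Phi:\Ga^{n}\to\Ga^{m}$, and $\Ga^{n}/N_{k}\cong\Ga^{n}$.
Thus $\Phi=\Phi'\alpha$, where $\alpha$ is an isogeny of $\Ga^{n}$ with kernel $N_{k}$.

The map from $\ker\Phi'=G/N_{k}$ to $H/H_{k}$ has finite kernel.
So $\Phi'a\neq0$ for each nonzero homomorphism $a:\Ga\to\Ga^{n}$.
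Choose coordinates which minimize the sum of the degrees $q_{i}$ of $\Phi'$ in the variables $y_{i}$.
We claim that $\deg\Phi'a=\max_{i}q_{i}\deg a_{i}$ for all $a\neq0$.
Otherwise the leading terms cancel on the set $J$ of indices at which this maximum is attained.
Let $l_{i}$ be the leading coefficient of $a_{i}$, and choose $i_{0}\in J$ with $q_{i_{0}}$ maximal.
The substitution
$$y_{i_{0}}\mapsto l_{i_{0}}y_{i_{0}},\qquad y_{i}\mapsto y_{i}+l_{i}y_{i_{0}}^{q_{i_{0}}/q_{i}}\quad(i\in J\setminus\{i_{0}\})$$
lowers $q_{i_{0}}$ and preserves the other degrees, which is a contradiction.

It follows that $\deg\alpha\leq\deg\Phi$.
By B\'ezout's Theorem the order of $N_{k}$ is at most $(\deg\Phi)^{n}$, although these orders are unbounded.
\end{proof}

\subsection{Torsors over the line}

Let $k/K$ be separable and let $\psi\in X(k[\sigma])$, so that $Z_{\psi}$ is an $H$-torsor over $\Aff^{1}_{k}$.
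A {\bf period} of $\psi$ is an element $b$ of a separable extension $k'$ of $k$ such that
\begin{equation}\label{eq:period}
\psi(\sigma+b)\beta(\sigma)=\psi(\sigma)\qquad\text{for some }\beta\in U(k'[\sigma]).
\end{equation}
We call $\psi$ {\bf periodic} if it has a period lying outside some valuation ring $O\supseteq k$ of $k'$ whose residue field is separable over $k$.

\begin{lemma}\label{lem:periodic}
If $\psi$ is periodic, then $\Ga$ acts on $Z_{\psi}$, over $k$, by
$$\tau\cdot(\sigma,u)=\big(\sigma+\varphi(\tau),\,\beta(\sigma,\tau)u\big),$$
where $\varphi$ is a nonzero additive polynomial and $\beta\in U(k[\sigma,\tau])$.
This action commutes with $H$, and with every automorphism of the torsor $Z_{\psi}\to\Aff^{1}$ over a separable extension of $k$.
\end{lemma}
\begin{proof}
The pairs $(b,\beta)$ satisfying \eqref{eq:period} over $k'$ form a group which acts on $Z_{\psi}$ by $(\sigma,u)\mapsto(\sigma+b,\beta(\sigma)u)$.
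Its exponent is a power of $p$.
By Lemma~\ref{lem:bounded}(b), for the degree absolute value on $k'(\sigma)$, the degree of $\beta$ is bounded independently of $k'$.
So these pairs are the $k'$-points of an affine $k$-scheme of finite type.
The Zariski closure $G$ of its $k^{\mathrm{sep}}$-points is a smooth unipotent $k$-group, and $G$ contains all the points over separable extensions.
By hypothesis and Lemma~\ref{lem:bounded}(a), $G$ is not wound.
A subgroup $\Ga\leq G$ gives the action.
If $\varphi$ were zero then $\Ga$ would embed in the stabilizer of $\psi(\sigma)$, which is conjugate to $H$ over $k(\sigma)^{\mathrm{sep}}$.
So $\varphi\neq0$.

Let $\alpha$ be an automorphism of the torsor over $k'$, and let $y$ be a $k'^{\,\mathrm{sep}}$-point.
Then $\alpha(\tau y)=(\tau\alpha(y))h(\tau)$ for a morphism $h:\Aff^{1}\to H$ with $h(0)=1$.
So $h=1$, and such points $y$ are dense.
\end{proof}

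Conversely, a nonconstant period in $k[\tau]$ shows that $\psi$ is periodic, by using the degree valuation.
Thus periodicity is unaffected by separable extension of $k$.
It is also unaffected by scaling $\sigma$, and by multiplying $\psi$ by an element of $U(k[\sigma])$.

\section{Realizable subfields}
\label{section:realizable}

\begin{definition}
Let $K\subseteq E\subseteq\KK$.
A torsor over $E$ is {\bf solvable over $E$} if it acquires a rational point under some embedding $E\to M$ with $M\in\cC$.
Such an embedding {\bf realizes} $E$ if under it every wound torsor over $E$ which has a $\KK$-point acquires an $M$-point.
In that case $E$ is {\bf realizable}.
\end{definition}

\begin{lemma}\label{lem:compact}
Let $E$ be a directed union of subfields $F\supseteq K$.
A wound torsor which is solvable over all sufficiently large $F$ is solvable over $E$.
If each wound torsor over $E$ with a $\KK$-point is solvable over $E$, then $E$ is realizable.
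Hence subfields (containing $K$) and directed unions of realizable fields are realizable.
\end{lemma}
\begin{proof}
Finite products of wound torsors are wound torsors.
By Lemma~\ref{lem:bounded}(b), the points of $Z_{f}$ are bounded in terms of $|f|$ alone.
So we may take the limit of the given embeddings, using Lemma~\ref{lem:C}.
\end{proof}

For the rest of this section, $E$ is a good subfield of $\KK$ which contains $K(s^{\RR})$.
Given an embedding $\iota$ of $E$ in a full field $M$, put $A_{M}=\KK\otimes_{E}M$.
Let $\wt{A}_{M}$ be its closed unit ball modulo its open unit ball.
By Lemma~\ref{lem:amalgam}, this is a geometrically reduced $\wt{M}$-algebra.
We describe it in the manner of Picard--Vessiot theory.

For $r>1$, the conditions $|u_{ij}|\leq r^{j-i}$ define a subgroup $U(r)$ of $U(M)$.
A nest of left cosets of such subgroups has a common point, by spherical completeness, applied to one superdiagonal at a time.
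Therefore, for each $g\in U(\KK)$ which is approximable from $E$, there is $g_{M}\in U(M)$ such that
$$\gamma:=g^{-1}g_{M}\in U(A_{M})$$
is integral.
Let $T_{g}\subseteq U_{\wt{M}}$ be the schematic image of $\wt{\gamma}$.
Its coordinate ring is the subalgebra of $\wt{A}_{M}$ generated by the entries of $\wt{\gamma}$.
When $\iota$ is the inclusion in $\KK$ we take $g_{M}=g$, so that $\gamma=g_{1}^{-1}g_{2}$, and we write $H_{g}\subseteq U$ in place of $T_{g}$.

\begin{lemma}\label{lem:Galois}\
\begin{enumerate}
\item[(a)] $H_{g}$ is a smooth subgroup of $U$, and $T_{g}$ is a left $H_{g}$-torsor.
\item[(b)] There is $f\in(H_{g}\backslash U)(E)$, with a point $g'\in Z_{f}(\KK)$ such that $H_{g'}=H_{g}$, and such that for every $\iota$ we have $Z_{f}(M)\neq\emptyset$ if and only if $T_{g}(\wt{M})\neq\emptyset$.
\item[(c)] If $E$ is separably closed in $\KK$, then $H_{g}$ is connected.
\item[(d)] $\wt{A}_{M}$ is the directed union of the coordinate rings of the $T_{g}$, as $U$ and $g$ vary.
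\end{enumerate}
\end{lemma}
\begin{proof}
Finite-dimensional normed spaces over $\KK$ have orthonormal bases.
So the reduction of $A_{\KK}\otimes_{\KK}A_{M}=\KK\otimes_{E}\KK\otimes_{E}M$ is $\wt{A}_{\KK}\otimes_{K}\wt{A}_{M}$.
The identity $g_{1}^{-1}g_{M}=(g_{1}^{-1}g_{2})(g_{2}^{-1}g_{M})$ now gives $H_{g}T_{g}\subseteq T_{g}$.
Taking $M=\KK$, and exchanging the two factors to obtain inverses, we see that $H_{g}$ is a subgroup scheme.
It is geometrically reduced, hence smooth.

Let $X=H_{g}\backslash U$ and $y=x_{0}g^{-1}\in X(\KK)$.
Over $A_{\KK}$ we have $\|x_{0}\gamma^{-1}-x_{0}\|<\delta$ for some $\delta<1$, and $y_{2}=(x_{0}\gamma^{-1})g_{1}^{-1}$.
Multiplying $g$ on the left by an element of $U(E)$ does not change $\gamma$, so we may assume that $|g|$ is as close to $1$ as we wish.
The action on $X$ is polynomial, of degree $D$ say, so $\|y_{2}-y_{1}\|<\delta|g^{-1}|^{D}$.
By \eqref{eq:dist} there is $f\in X(E)$ this close to $y$, and then $|fg-x_{0}|<1$.
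Hensel's Lemma gives $g'\in Z_{f}(\KK)$ with $|g^{-1}g'-1|<1$, so $H_{g'}=H_{g}$.

The point $fg_{M}=(fg)\gamma$ is integral, and its reduction is $x:=x_{0}\wt{\gamma}\in X(\wt{M})$.
So $T_{g}$ is contained in the torsor $\{u\mid x_{0}u=x\}$.
Being nonempty and stable under $H_{g}$, it is equal to it.
This proves (a).
Inversion identifies $T_{g}$ with the special fibre of $Z_{fg_{M}}$, so (b) follows from Lemma~\ref{lem:bounded}(c).

For (c), the image of $g'$ in the finite \'etale $E$-scheme $Z_{f}/H_{g}^{0}$ is $E$-rational.
So $g_{1}'^{-1}g'_{2}$ is a point of $H_{g}^{0}$, whence $H_{g}=H_{g}^{0}$.

For (d), we may assume that $E$ is complete.
Let $V\subseteq\KK$ be an $E$-subspace with basis $v=(v_{1},\ldots,v_{n})$, scaled so that each $v_{i}$ has distance $1$ from the span of its predecessors.
For $r>1$, choose $c_{r}\in U(E)$ with $|vc_{r}|\leq r$.
Then $vc_{r}$ is $r^{-n}$-orthogonal, so $|c_{r}^{-1}c_{r'}|\leq r^{n+1}$ for $r'\leq r$.
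Hence there is $g\in U(\KK)$ such that $|c_{r}^{-1}g|\to1$ as $r\to1$.
Now $vg$ is an integral tuple from $\KK$, and $(v\otimes1)g_{M}=(vg\otimes1)\gamma$ is an orthonormal basis of $V\otimes_{E}M$.
So the reduction of $V\otimes_{E}M$ lies in the span of the entries of $\wt{\gamma}$.
Block sums show that the union is directed.
\end{proof}

Let $H$ be wound, $f\in X(E)$, and $g\in Z_{f}(\KK)$.
Then $g$ is approximable by Lemma~\ref{lem:descent}, and $\gamma=g_{1}^{-1}g_{2}$ is an integral point of $H$.
So $H_{g}\subseteq H$.
We call the pointed torsor $(Z_{f},g)$ {\bf irreducible} if $H_{g}=H$.
As $\gamma$ is determined by the pointed torsor, this property is independent of $U$, and it passes to wound quotients of $H$.

\begin{lemma}\label{lem:irreducible}
If every irreducible wound torsor over $E$ is solvable over $E$, then $E$ is realizable.
\end{lemma}
\begin{proof}
Let $Z_{f}$ be a wound torsor and $g\in Z_{f}(\KK)$.
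The torsor given by Lemma~\ref{lem:Galois}(b) is wound and irreducible.
So $T_{g}(\wt{M})\neq\emptyset$ for some embedding in some $M\in\cC$.
Since $fg_{M}=x_{0}\gamma$, the inverse of a point of $T_{g}$ lies in the special fibre of $Z_{fg_{M}}$.
Hence $Z_{f}(M)\neq\emptyset$, and Lemma~\ref{lem:compact} applies.
\end{proof}

\begin{proposition}\label{prp:amalgam}
Let $E$ be realizable and let $B$ be its relative separable closure in $\KK$.
There is an embedding $B\to M$, with $M\in\cC$, such that the norm on $\KK\otimes_{B}M$ is multiplicative and $\wt{M}$ is existentially closed in the residue field of its field of fractions.
\end{proposition}
\begin{proof}
Let $\iota:E\to M$ realize $E$.
By Fact~\ref{fact:Tits}(c), each torsor over $E$ under a smooth unipotent $K$-group which has a $\KK$-point has an $M$-point.
By Lemma~\ref{lem:Galois}, each $T_{g}$ has an $\wt{M}$-point, and so does each finitely generated subalgebra of $\wt{A}_{M}$.

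We claim that $\iota$ extends to a realization of any finite separable extension $E'\subseteq\KK$ of $E$.
As $\iota$ has only finitely many extensions, and we may take products, it suffices to treat one wound torsor $Z_{f}$ over $E'$, with a point $g\in Z_{f}(\KK)$.
The subalgebra of $A_{M}$ generated by $E'$ and $M$ is a product of finite separable extensions $M_{i}$ of $M$.
By Lemma~\ref{lem:amalgam} it carries the spectral norm, and each $M_{i}$ is full.
There are contractive maps from $\KK\otimes_{E'}M_{i}$ to the corresponding factors of $A_{M}$.
Consider the subalgebra of $\wt{A}_{M}$ generated by the images of the coordinate rings of the torsors $T_{g}$ formed for the embeddings $E'\to M_{i}$.
An $\wt{M}$-point of it selects an $i$ for which $\wt{M}_{i}=\wt{M}$ and $T_{g}$ has a rational point.
Then $M_{i}=M$, since $M$ has no proper immediate extension.
Also $Z_{f}(M)\neq\emptyset$, as in Lemma~\ref{lem:irreducible}.
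This proves the claim.

By Zorn's Lemma we may therefore assume $E=B$.
By Lemma~\ref{lem:Galois}, $\wt{A}_{M}$ is now a directed union of coordinate rings of smooth connected varieties with rational points.
So it is a domain, and the norm is multiplicative.
As $\wt{M}$ is large, it is existentially closed in $\Frac\wt{A}_{M}$.
\end{proof}

\section{Framed subfields}
\label{section:framed}

In this section we obtain a sufficient condition for realizability, Proposition~\ref{prp:step}.

\begin{definition}
Let $B\subseteq F\subseteq\KK$, with $B$ good and $F/B$ finitely generated.
We say that $F$ is {\bf framed} over $B$ if $|F^{\times}|$ is dense and $F/B$ has a separating transcendence base $u_{1},\ldots,u_{d}$ such that, with $r_{i}:=\dist(u_{i},B)$,
\begin{enumerate}
\item[(i)] $r_{i}=1$ for all $i$, or $r_{i}=|u_{i}|$ for all $i$; and
\item[(ii)] the Hasse derivatives with respect to $u_{i}$ satisfy $|D_{i,n}a|\,r_{i}^{n}\leq|a|$ for all $a\in F$ and all $n$.
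\end{enumerate}
\end{definition}

The $i$-th {\bf flow} is the $B$-homomorphism $\theta_{i}:F\to F[[\tau]]$ which is the identity modulo $\tau$, fixes $u_{j}$ for $j\neq i$, and sends $u_{i}$ to $u_{i}+\tau$ or to $u_{i}(1+\tau)$, according to the case in (i).
Each coefficient of $\theta_{i}(a)$ has norm at most $|a|$.
Flows are iterative: if we apply $\theta_{i}$, in a new variable $\tau'$, to the coefficients of $\theta_{i}(a)$, we obtain $\theta_{i}(a)(\tau\oplus\tau')$.
Here $\tau\oplus\tau'$ is $\tau+\tau'$ or $\tau+\tau'+\tau\tau'$, respectively.

\begin{lemma}\label{lem:distance}
Let $q$ be a power of $p$ and let $a\in F$.
If $\dist(a,BF^{(q)})>0$, then for some $i$ and some $0<n<q$ the coefficient of $\tau^{n}$ in $\theta_{i}(a)$ has norm at least $\dist(a,BF^{(q)})$.
\end{lemma}
\begin{proof}
Choose $b_{i}\in B$ with $|u_{i}-b_{i}|\leq(1+\varepsilon)r_{i}$, and put $\Pi_{i}=\sum_{n<q}(b_{i}-u_{i})^{n}D_{i,n}$.
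These operators are $BF^{(q)}$-linear and have norm at most $(1+\varepsilon)^{q}$.
On the basis $(u-b)^{J}$, for $J<q$, the operator $\Pi_{i}$ fixes the monomials with $J_{i}=0$ and kills the others.
So $\Pi_{1}\cdots\Pi_{d}a\in BF^{(q)}$.
Now write $a-\Pi_{1}\cdots\Pi_{d}a=\sum_{i}\Pi_{1}\cdots\Pi_{i-1}(a-\Pi_{i}a)$ and let $\varepsilon\to0$.
\end{proof}

For the rest of this section, $E$ is a good subfield of $\KK$ which contains $K(s^{\RR})$ and is the union of a directed family $\mathcal{F}$ of fields framed over $B$.

\subsection{The largest radius of good reduction}

We move a torsor along a flow, and consider the largest disc on which it has good reduction.
For finite \'etale covers, the fact that the reduction there is invariant under translations is a basic principle of ramification theory; see \cite{Sai}.
Our difficulty is that the flows of $F\in\mathcal{F}$ need not extend to $E$.
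We overcome it by passing to a rescaled limit, in which there is a flow on a good field.

\begin{proposition}\label{prp:break}
Let $H$ be wound, $F\in\mathcal{F}$, $f\in X(F)$, and $g\in Z_{f}(\KK)$.
Suppose that $g$ is not approximable from any member of $\mathcal{F}$.
Then there exist
\begin{enumerate}
\item[(i)] a $K$-homomorphism $\theta:F\to E[[\sigma]]$ such that $\theta(a)$ has constant term $a$ and all its coefficients have norm at most $|a|$,
\item[(ii)] $\varpi\in E$ with $0<|\varpi|<1$, and $\eta\in U(\KK[\sigma])$,
\end{enumerate}
such that $\psi:=\theta(f)(\varpi\sigma)\,\eta(\sigma)$ is integral, $\wt{\psi}\in X(K[\sigma])$ is periodic, and $\wt{\psi}\notin\wt{\psi}(0)U(K[\sigma])$.
\end{proposition}
\begin{proof}
{\em Step 1: the limit.}
As $E$ is good, for each $e<\omega$ there is $F_{e}\in\mathcal{F}$ with $F\subseteq BF_{e}^{(p^{e})}$.
Put $F_{e,j}=BF_{e}^{(p^{e-j})}$, for $j\leq e$.
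By hypothesis there is a power $|\cdot|_{e}$ of the absolute value of $\KK$ such that
$$\inf_{c\in U(F_{e,0})}|c^{-1}g|_{e}=2.$$
Fix a nonprincipal ultrafilter on $\omega$.
Let $\Omega$ be the limit of the fields $(\KK,|\cdot|_{e})$, let $L_{j}\subseteq\Omega$ be the limit of the $F_{e,j}$, and let $L=\bigcup_{j}L_{j}$.
Then $\Omega$ is full, $L_{0}$ is spherically complete with value group $\RR_{>0}$, and $L$ is good because $F_{e,j}=KF_{e,j+1}^{(p)}$.

Choose $c_{e}\in U(F_{e,0})$ such that $|c_{e}^{-1}g|_{e}$ is bounded.
The families $c_{e}^{-1}g$ and $f_{e}:=fc_{e}$ define $g_{\infty}\in U(\Omega)$ and $f_{\infty}\in X(L_{0})$, with $f_{\infty}g_{\infty}=x_{0}$ and $|g_{\infty}|\geq2$.
We make this choice so as to maximize the number $\ell-1$ of initial superdiagonals of $g_{\infty}$ which are integral.
As distances to $L_{0}$ are attained, some entry $a$ on the $\ell$-th superdiagonal has $\delta:=\dist(a,L_{0})>1$.

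{\em Step 2: the flow.}
By Lemma~\ref{lem:descent}, for each $\varepsilon>0$ there are $j$ and $c\in U(L_{j})$ with $|c^{-1}g_{\infty}|\leq1+\varepsilon$.
In Steps 2 and 3, we call a quantity {\em nearly integral} if its norm is at most $(1+\varepsilon)^{C}$, where $C$ depends only on $H\subseteq U$ and $X$.
We fix $\varepsilon$ so small that the finitely many such bounds below are all at most some $\delta'<\delta$.
Let $a'$ be the entry of $c$ in the position of $a$.
Then $f_{\infty}c$, the first $\ell-1$ superdiagonals of $c$, and $a'-a$ are nearly integral.
In particular $\dist(a',L_{0})=\delta$.

Put $\sigma=\tau^{p^{e}}$.
A flow of $F_{e}$ maps $F_{e,k}$ into $F_{e,k}[[\sigma^{1/p^{k}}]]$.
Choose one flow of each $F_{e}$, and denote them all by $\theta$.
Taking limits coefficientwise, we obtain compatible homomorphisms $\theta:L_{k}\to L_{k}[[\sigma^{1/p^{k}}]]$.
They are iterative and satisfy the same bound on coefficients.
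By Lemma~\ref{lem:distance}, applied to representatives of $a'$, we can choose the flows so that $\theta(a')$ has a coefficient of norm at least $\delta$ at one of the finitely many exponents in $(0,1)\cap p^{-j}\mathbb{Z}$.

{\em Step 3: the radius.}
Let $\rho_{e}$ be the supremum of the radii less than $1$ at which $\theta(f_{e})$ has good reduction over $(\KK,|\cdot|_{e})$, and let $\rho=\lim\rho_{e}$.
The series $\theta(f_{e})c_{e}^{-1}g$ have constant term $x_{0}$ and uniformly bounded coefficients, so $\rho>0$.

Let $r<r'<\rho$.
Witnesses of good reduction of the $\theta(f_{e})$ at radius $r'$ are uniformly bounded, by Lemma~\ref{lem:bounded}(b).
Truncating their coefficientwise limit, we obtain $\eta\in U(\Omega[\sigma])$ with $|\theta(f_{\infty})\eta|_{r}\leq1$.
So $\theta(f_{\infty})$ has good reduction at radius $r$.
For the norm $|\cdot|_{r}$, the point $\theta(f_{\infty})\theta(c)$ is nearly integral, and hence so is $\theta(c)^{-1}\eta$, by Lemma~\ref{lem:bounded}(b).
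It follows that $\theta(a')$ differs from the corresponding entry of $\eta$ by a nearly integral series.
Since $\eta$ has only integer exponents, this gives $\delta r\leq\delta'$.
Therefore $\rho\leq\delta'/\delta<1$.

By Corollary~\ref{cor:closed}, for almost all $e$ there is a witness $\eta_{e}$ of good reduction of $\theta(f_{e})$ at radius $\rho_{e}<1$.
Likewise there is a witness $\eta_{\infty}$ for $\theta(f_{\infty})$ at radius $\rho$.
Choose monomials $\varpi_{e}$ with $|\varpi_{e}|_{e}=\rho_{e}$, with limit $\varpi_{\infty}$, and put
$$\psi_{e}=(\theta(f_{e})\eta_{e})(\varpi_{e}\sigma),\qquad\psi_{\infty}=(\theta(f_{\infty})\eta_{\infty})(\varpi_{\infty}\sigma).$$
We have $\wt{\psi}_{e}\notin\wt{\psi}_{e}(0)U(K[\sigma])$.
Otherwise we could change $\eta_{e}$ to make $\wt{\psi}_{e}$ constant.
Then $\psi_{e}$ would be integral on a slightly larger disc, contrary to the definition of $\rho_{e}$.

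{\em Step 4: $\wt{\psi}_{\infty}$ is periodic.}
Let $L'$ be a maximal immediate extension of $L$, which is full.
Apply Lemma~\ref{lem:descent} to $L'$ inside an amalgam of $L'$ and $\Omega$ over $L$.
We obtain $\eta'\in U(L'[\sigma])$ with $|\eta'^{-1}\eta_{\infty}|_{\rho}\leq1$.
Put $\chi=\theta(f_{\infty})\eta'$, and choose $\pi\in L_{0}$ with $|\pi|=\rho$.
By the remarks after Lemma~\ref{lem:periodic}, it suffices to show that the reduction $\wt{\chi}\in X(\wt{L}[\sigma])$ of $\chi(\pi\sigma)$ is periodic.

For $\rho<r<1$, let $L'_{r}$ be the completion of $L'(\xi^{1/p^{\infty}})$ for the Gauss norm with $|\xi|=r$.
Define $\iota_{r}:L\to L'_{r}$ by $\iota_{r}(x)=\theta(x)(\xi)$.
For $x\in L_{k}$ we have
\begin{equation}\label{eq:close}
|\iota_{r}(x)-x|\leq r^{1/p^{k}}|x|,
\end{equation}
so $\iota_{r}$ is an embedding.
Since $L$ is good, Lemma~\ref{lem:amalgam} extends $\iota_{r}$ to an embedding of $L'$ in a normed field $\Omega_{r}\supseteq L'_{r}$.
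Let $r$ decrease to $\rho$ along a sequence, and take the limit.
We obtain a normed field $\Omega_{*}\supseteq L'$, an element $\xi$ of norm $\rho$, and a second embedding $\iota_{*}:L'\to\Omega_{*}$.
By \eqref{eq:close}, $\iota_{*}$ induces the identity on $\wt{L}'=\wt{L}$, and $|\iota_{*}(\pi)-\pi|<\rho$.

Apply $\iota_{*}$ to the coefficients of $\chi$.
By iterativity, $\iota_{*}(\theta(f_{\infty}))=\theta(f_{\infty})(\sigma\oplus\xi)$.
Hence
$$\chi(\sigma\oplus\xi)\,\beta(\sigma)=\iota_{*}(\chi)(\sigma),\qquad\text{where }\beta=\eta'(\sigma\oplus\xi)^{-1}\iota_{*}(\eta').$$
Both $\chi(\sigma\oplus\xi)$ and $\iota_{*}(\chi)$ are integral at radius $\rho$.
So $\beta$ is too, by Lemma~\ref{lem:bounded}(b).
Replacing $\sigma$ by $\pi\sigma$ and reducing, we find that the residue $b$ of $\xi/\pi$ is a period of $\wt{\chi}$.

The fine valuation on $\wt{\Omega}_{*}$ is trivial on $\wt{L}$.
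Its residue field is separable over $K$, and hence over $\wt{L}$.
Since $|\xi/\pi|>1$ in every $\Omega_{r}$, the period $b$ lies outside its valuation ring.
Thus $\wt{\chi}$ is periodic.

{\em Step 5: return to $\KK$.}
By Lemma~\ref{lem:periodic}, we have
$\wt{\psi}_{\infty}(\sigma+\varphi(\tau))\beta(\sigma,\tau)=\wt{\psi}_{\infty}(\sigma)$
for some polynomials $\varphi\neq0$ and $\beta$ over $\wt{\Omega}$, with $\varphi(0)=0$.
Represent $\eta_{\infty}$, $\varphi$ and $\beta$ by families $\eta'_{e}$, $\varphi_{e}$ and $\beta_{e}$ of polynomials of bounded degree over $\KK$, with $\varphi_{e}(0)=0$.
After scaling $\tau$ by factors whose norms tend to $1$, we may assume that $|\varphi_{e}|_{e}=1$ exactly.

Put $\psi'_{e}=(\theta(f_{e})\eta'_{e})(\varpi_{e}\sigma)$.
Since $\rho<1$, the coefficients of these series decay uniformly.
So $\lim|\psi'_{e}|_{e}\leq1$ and
$$\lim\big|\psi'_{e}(\sigma+\varphi_{e})\beta_{e}-\psi'_{e}\big|_{e}<1.$$
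We have $\psi_{e}=\psi'_{e}\mu_{e}$, where $\mu_{e}=(\eta_{e}'^{-1}\eta_{e})(\varpi_{e}\sigma)$, and $\lim|\mu_{e}|_{e}=1$ by Lemma~\ref{lem:bounded}(b).
Put $\beta'_{e}=\mu_{e}(\sigma+\varphi_{e})^{-1}\beta_{e}\mu_{e}$.
The action of $U$ on $X$ is given by fixed polynomials over $K$.
So for almost all $e$ we have
$$\big|\psi_{e}(\sigma+\varphi_{e})\beta'_{e}-\psi_{e}\big|_{e}<1.$$
For such $e$, Lemma~\ref{lem:bounded}(b) shows that $\beta'_{e}$ is integral.
So the nonconstant polynomial $\wt{\varphi}_{e}\in K[\tau]$ is a period of $\wt{\psi}_{e}$.

We fix such an $e$.
We take the corresponding flow $\theta$, put $\varpi=\varpi_{e}$, and let $\eta$ be a sufficiently close polynomial approximation to $(\theta(c_{e})\eta_{e})(\varpi\sigma)$.
Then $\wt{\psi}=\wt{\psi}_{e}$, as required.
\end{proof}

\subsection{Perturbing an embedding}

\begin{proposition}\label{prp:perturb}
In the situation of Proposition~\ref{prp:break}, suppose that $(Z_{f},g)$ is irreducible over $E$.
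Then $H$ has a nontrivial finite central subgroup scheme $N$ with the following property: if $Z_{f}/N$ is solvable over $E$, then $Z_{f}$ is solvable over $F$.
\end{proposition}
\begin{proof}
Take $\theta,\varpi,\eta,\psi$ from Proposition~\ref{prp:break}.
By Lemma~\ref{lem:bounded}(b), $\eta(0)^{-1}g$ is integral, so we may assume that $\eta(0)=g$.
Then $Y=Z_{\wt{\psi}}$ is a nontrivial $H$-torsor over $\Aff^{1}_{K}$ whose fibre over $0$ is $H$.
Let $\Ga$ act on $Y$ as in Lemma~\ref{lem:periodic}.
The finite group scheme $\ker\varphi$ acts on the fibre over $0$, and this action commutes with right translations.
So it acts by left translations, through a homomorphism $\nu:\ker\varphi\to H$.
Let $N$ be the image of $\nu$.
If $N$ were trivial then an orbit map would descend to a section of $Y$.
Thus $N$ is nontrivial.

By Lemma~\ref{lem:descent}, $\gamma(\sigma)=\eta_{1}^{-1}\eta_{2}$ is integral over $A_{\KK}=\KK\otimes_{E}\KK$.
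Reducing $\psi_{1}\gamma=\psi_{2}$, we get $\wt{\psi}\wt{\gamma}=\wt{\psi}$.
So left multiplication by $\wt{\gamma}$ is an automorphism of the torsor $Y$ over $\wt{A}_{\KK}$.
This ring is geometrically reduced, so it embeds in a product of separable extensions of $K$.
By Lemma~\ref{lem:periodic}, the automorphism commutes with $\Ga$.
Hence $\wt{\gamma}(0)$ centralizes $N$.
Its schematic image is $H_{g}=H$, so $N$ is central.

Suppose that $Z_{f}/N$ acquires a point under $\iota:E\to M$, where $M\in\cC$.
Apply Lemma~\ref{lem:descent} to $M$ inside an amalgam of $\KK$ and $M$ over $E$.
We obtain $\eta_{M}\in U(M[\sigma])$ such that $\eta_{M}^{-1}\eta$ is integral.
Then $\psi_{M}=\iota(\theta(f)(\varpi\sigma))\,\eta_{M}$ is integral.
The torsor $Y_{M}=Z_{\wt{\psi}_{M}}$ becomes isomorphic to $Y$ over a separable extension of $\wt{M}$, and hence, by specialization, over $\wt{M}^{\mathrm{sep}}$.
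By the last assertion of Lemma~\ref{lem:periodic}, the action of $\Ga$ transported to $Y_{M}$ does not depend on the isomorphism.
So it is defined over $\wt{M}$.
As $N$ is central, $\ker\varphi$ acts on the fibre $Y_{M,0}$ by right translation through $\nu$.

By Lemma~\ref{lem:bounded}(c), $Y_{M,0}/N$ has an $\wt{M}$-point.
Its preimage is an $N$-torsor $S\subseteq Y_{M,0}$.
The action map $\Ga\times S\to Y_{M}$ factors through the contracted product over $\ker\varphi$.
That product is a torsor under $\Ga/\ker\nu\cong\Ga$, so it has a rational point.
Hence $Y_{M}(\wt{M})\neq\emptyset$.
By Hensel's Lemma, there is $\sigma_{0}\in M^{\circ}$ such that $Z_{\psi_{M}(\sigma_{0})}$ has an $M$-point.

Finally, define $\iota':F\to M$ by evaluating $\iota(\theta(a)(\varpi\sigma))$ at $\sigma_{0}$.
This is a $K$-homomorphism.
It is isometric because $|\iota'(a)-\iota(a)|\leq|\varpi||a|$.
Since $\iota'(f)\eta_{M}(\sigma_{0})=\psi_{M}(\sigma_{0})$, the torsor $Z_{f}$ acquires a point under $\iota'$.
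\end{proof}

\subsection{A criterion for realizability}

It remains to deal with points which are approximable from a member of $\mathcal{F}$.

\begin{definition}
A subfield $F\supseteq K$ of $\KK$ is {\bf Gaussian} if there exist $M\in\cC$, a complete normed field $\Omega$ containing $\KK$ and $M$ with $\wt{M}\ec\wt{\Omega}$, and a smooth $M^{\circ}$-algebra $R$ embedded isometrically in $\Omega$, such that $F\subseteq\Frac R$.
\end{definition}

\begin{lemma}\label{lem:Gaussian}
Let $F$ be Gaussian, let $H$ be wound, and let $f\in X(F)$.
If some $g\in Z_{f}(\KK)$ is approximable from $F$, then $Z_{f}$ is solvable over $F$.
\end{lemma}
\begin{proof}
After localizing, $f\in X(R_{M})$ and $R$ is \'etale over some $M^{\circ}\langle w\rangle$.
Let $\Omega'$ be a limit of countably many copies of $\Frac R$.
A sequence of approximations to $g$ defines $\eta\in U(\Omega')$ with $f\eta$ integral.
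The monomials $t^{I}w^{J}$ remain orthonormal over the $p$-th powers in $\Omega'$, so $\wt{\Omega}'$ is separable over $\Frac\wt{R}$.
Proposition~\ref{prp:reduction} gives $c\in U(R_{M})$ with $fc\in X(R)$.

By Lemma~\ref{lem:bounded}(b), $c^{-1}g$ is integral in $\Omega$.
So the special fibre of $Z_{fc}$ has an $\wt{\Omega}$-point above the generic point of $\wt{R}$.
For each nonzero $b\in\wt{R}$, it therefore has an $\wt{M}$-point at which $b\neq0$.
By smoothness this lifts to an $M^{\circ}$-point.
Take the limit of these points along an ultrafilter which contains, for each $b$, the set of multiples of $b$.
We obtain $M'\in\cC$ and a homomorphism $R\to M'^{\circ}$ under which $Z_{fc}$ has a point.
This homomorphism is injective on reductions, hence isometric, and so it extends to an embedding of $\Frac R\supseteq F$.
\end{proof}

\begin{proposition}\label{prp:step}
If each member of $\mathcal{F}$ is Gaussian, then $E$ is realizable.
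\end{proposition}
\begin{proof}
Suppose not.
By Lemma~\ref{lem:irreducible}, some irreducible wound torsor $(Z_{f},g)$ is not solvable over $E$.
By Lemma~\ref{lem:ACC}, after passing to a quotient we may assume that the induced torsor under each proper wound quotient of $H$ is solvable over $E$.
By Fact~\ref{fact:Tits}(c), $Z_{f}/N$ is then solvable over $E$ for every nontrivial normal subgroup scheme $N$.

If $g$ is approximable from a member of $\mathcal{F}$, then $Z_{f}$ is solvable over all sufficiently large $F\in\mathcal{F}$, by Lemma~\ref{lem:Gaussian}.
If not, the same holds by Proposition~\ref{prp:perturb}.
In both cases Lemma~\ref{lem:compact} gives a contradiction.
\end{proof}

\section{Truncation closed subfields}
\label{section:truncation}

The {\bf truncations} of $x=\sum a_{\gamma}s^{\gamma}$ are the series $x_{<\delta}=\sum_{\gamma<\delta}a_{\gamma}s^{\gamma}$.
A set is {\bf truncation closed} if it contains all truncations of its elements.
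Induction along truncation closed subfields is a method of Mourgues and Ressayre \cite{MR}.

\begin{fact}[\cite{MR}, \cite{vdD}]\label{fact:truncation}
The subfield of $\KK$ generated by $K$ and a truncation closed set is truncation closed.
\end{fact}

\begin{lemma}\label{lem:base}
The field $K(s^{\RR})$ is realizable.
\end{lemma}
\begin{proof}
This field is good.
It is the directed union of the fields $K(s^{\Delta})$, for $\Delta\leq\RR$ finitely generated of rank at least $2$.
Each of these is framed over $K$ by the monomials $s^{\delta_{i}}$, where $(\delta_{i})$ is a basis of $\Delta$.

By Lemma~\ref{lem:C}, some $M\in\cC$ contains a copy of $K(s^{\RR})$.
Each finite-dimensional $K$-subspace of $\KK$ has a basis with distinct leading monomials.
So the reduction of $\KK\otimes_{K}M$ is the group algebra of $\RR$ over $\wt{M}$, with basis the residues of $w^{\gamma}=s^{\gamma}\otimes s^{-\gamma}$.
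This is a domain, so the norm is multiplicative.
Let $\Omega$ be the completed field of fractions.
Then $\wt{\Omega}$ is a directed union of rational function fields over $\wt{M}$, so $\wt{M}\ec\wt{\Omega}$.
Taking $R=M^{\circ}\langle w^{\pm\delta_{i}}\rangle$, we see that $K(s^{\Delta})$ is Gaussian.
Proposition~\ref{prp:step} applies.
\end{proof}

\begin{lemma}\label{lem:successor}
Let $E\supseteq K(s^{\RR})$ be a good, truncation closed and realizable subfield of $\KK$, and let $B$ be its relative separable closure.
Let $y$ be a $k$-tuple of series with supports in $(-\infty,0)$, such that $y_{<\delta}\in E^{k}$ for all $\delta<0$.
Then $B(y)$ is Gaussian and framed over $B$.
\end{lemma}
\begin{proof}
Regard $\Ga^{k}$ as the first row of a unitriangular group.
Then $y$ is approximable from $E$.
Let $G\leq\Ga^{k}$ be the group $H_{y}$ formed over $E$, and let $G'\leq G$ be the one formed over $B$.
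Since $G$ is smooth, it is the kernel of a smooth surjective homomorphism $\Phi:\Ga^{k}\to\Ga^{k-d}$, where $d=\dim G$.

By the definition of $G$ and by \eqref{eq:dist}, there is a tuple $a$ from $E$ with $|\Phi(y)-a|<1$.
As $\Phi$ is additive with coefficients in $K$, the entries of $\Phi(y)$ have negative support.
Therefore
\begin{equation}\label{eq:exact}
\Phi(y)=a_{<0}\in E^{k-d}.
\end{equation}

Next we show that $\dim G'=d$.
Otherwise some additive polynomial $\Psi$ over $K$ vanishes on $G'$ and maps $G$ onto $\Ga$.
By \eqref{eq:dist}, $|\Psi(y)-b|<1$ for some $b\in B$.
In $\KK\otimes_{E}\KK$, the elements $\Psi(y_{2}-y_{1})$ and $b_{2}-b_{1}$ then have the same residue.
The residue of the first is transcendental over $K$, since $\Psi(G)=\Ga$.
The residue of the second is algebraic, since $b_{2}-b_{1}$ lies in a finite $\KK$-subalgebra.
This is a contradiction.

Take $B\to M$ from Proposition~\ref{prp:amalgam}, and let $\Omega$ be the completed field of fractions of $\KK\otimes_{B}M$.
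Choose $y_{M}\in M^{k}$ such that $w=y-y_{M}$ is integral.
By Lemma~\ref{lem:Galois}(a), $\wt{w}$ has transcendence degree $\dim G'=d$ over $\wt{M}$.
By \eqref{eq:exact}, $\Phi(w)$ is a tuple from $M^{\circ}$.
The fibre of $\Phi$ above it is a smooth $M^{\circ}$-scheme of relative dimension $d$, and $\wt{w}$ is a generic point of its special fibre.
So the ring $R$ of a connected affine formal neighbourhood of $\wt{w}$ embeds isometrically in $\Omega$.
As $B(y)\subseteq\Frac R$, the field $B(y)$ is Gaussian.

Choose $d$ of the coordinates such that the projection $G\to\Ga^{d}$ is \'etale, and let $u$ be the corresponding subtuple of $y$.
The corresponding entries of $w$ are \'etale coordinates on $R$.
Together with \eqref{eq:exact}, this shows that $u$ is a separating transcendence base of $B(y)/B$.
The Hasse derivatives with respect to these coordinates preserve $R$, so they do not increase norms.
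Finally $\dist(u_{i},B)\leq1$, and equality holds because $D_{i,1}(u_{i}-b)=1$ for $b\in B$.
Thus $B(y)$ is framed.
\end{proof}

\begin{proposition}\label{prp:real}
The field $\KK$ embeds in a member of $\cC$.
In particular $K\ec K((\RR))$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:base} and~\ref{lem:compact}, Fact~\ref{fact:truncation}, and Zorn's Lemma, there is a maximal good, truncation closed and realizable subfield $E\supseteq K(s^{\RR})$ of $\KK$.
The members of $\cC$ are complete, so it suffices to show that $E$ is dense.

Suppose not.
Then some series with bounded support lies outside $E$.
Let $x$ be its shortest truncation outside $E$.
The support of $x$ has no largest element.
After multiplying by a monomial, we may assume that its supremum is $0$.

For $n<\omega$, write $x=\sum_{I<p^{n}}t^{I}x_{n,I}^{p^{n}}$, and let $x_{n}$ be the tuple $(x_{n,I})_{I}$.
This decomposition is computed coefficientwise.
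So $(x_{n})_{<\delta}$ is the corresponding tuple for $x_{<p^{n}\delta}$.
It lies in $E$ for $\delta<0$, because $E$ is good.
By Lemma~\ref{lem:successor}, the fields $B(x_{n})$ are Gaussian and framed over $B$.
They form a chain whose union is good, and this union is realizable by Proposition~\ref{prp:step}.
Its subfield $\bigcup_{n}E(x_{n})$ is realizable and good, and is truncation closed by Fact~\ref{fact:truncation}.
It contains $x$, which contradicts the maximality of $E$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{section:proof}

We shall use Proposition~\ref{prp:real} for other base fields as well as for $K$.
We also use the following standard observation.
Let $V$ be a smooth integral variety over a field $k$, with a point in $k_{1}((z))$ for some $k_{1}\supseteq k$.
By the Implicit Function Theorem, there are arbitrarily close points whose \'etale coordinates are algebraically independent over $k$.
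Each of these gives a $k$-homomorphism $k(V)\to k_{1}((z))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $K\ec F$, for every $\Gamma$ and every finitely generated subextension $F$ of $K((\Gamma))/K$.
We use induction on the transcendence degree $d$ of $F/K$.
We may assume that $\Gamma$ is divisible and that $F\neq K$.

The value group of $F$ is then nontrivial and of finite rank.
Let $\Delta'$ be the smallest convex subgroup of $\Gamma$ which contains it, and let $\Delta$ be the largest which does not.
Then $\Delta'/\Delta$ is archimedean.
Put $K_{1}=K((\Delta))$.
The residue map of the coarsening by $\Delta'$ maps $F$ injectively into
$$K((\Delta'))\cong K_{1}((\Delta'/\Delta))\subseteq K_{1}((\RR)).$$
Some nonzero $a\in F$ has positive value in $K_{1}((\RR))$.
Let $V$ be a smooth affine model of $F/K$ on which $a$ is an invertible function, and let $l\neq p$ be a prime.

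The field $K_{1}$ has the $p$-base $t$.
So $K_{2}=K_{1}((z))$ is a large field of finite degree of imperfection, and $K_{2}\ec K_{2}((\RR))$ by Proposition~\ref{prp:real}.
In $K_{2}((\RR))$, the element $1+a^{l}/z$ is an $l$-th power.
Therefore $V$ has a $K_{2}$-point at which $1+a^{l}/z$ is an $l$-th power, and at such a point $a$ has positive $z$-adic value.
By the observation above, $F$ has a nontrivial discrete valuation, trivial on $K$, whose residue field $k$ is contained in $K((\Delta))$.

The transcendence degree of $k/K$ is less than $d$, so $K\ec k$ by induction.
Hence $k$ embeds over $K$ in an elementary extension $K^{*}$, which is again large.
Since $k/K$ is separable, the completion of $F$ is $K$-isomorphic to $k((z))$.
From
$$K\preceq K^{*}\ec K^{*}((z))\supseteq k((z))$$
we conclude that $K\ec F$.

Finally, a symmetric factor set $\Gamma\times\Gamma\to K^{\times}$ is a coboundary on each finitely generated subgroup of $\Gamma$, as these are free.
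So it is a coboundary with values in a sufficiently saturated elementary extension $K^{*}$.
The twisted power series field therefore embeds over $K$ in $K^{*}((\Gamma))$, and $K\preceq K^{*}\ec K^{*}((\Gamma))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The field $K=k((z))$ is large and of finite degree of imperfection.
For (a), a smooth model of the given subextension has a point in $k((\Gamma))\subseteq K((\Gamma))$.
By Theorem~\ref{thm:main} it has a point in $k((z))$, and the observation above applies.
For (b), $\mathbb{Z}$ is a convex subgroup of $\Gamma$.
A choice of coset representatives identifies $k((\Gamma))$ with $K((\Gamma/\mathbb{Z}))$, twisted by a symmetric factor set with values in $z^{\mathbb{Z}}$.
So Theorem~\ref{thm:main} applies once more.
\end{proof}

\end{document}
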